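\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Maximal determinants of massive Laplacians]{Maximal determinants of massive Laplacians on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\lambda>0$, the round metric is the unique maximizer of the zeta-regularized determinant of $\Delta_g+\lambda$ among all metrics of given area on the two-sphere. The same holds for the round projective plane and for the equilateral flat torus, and in higher genus we obtain an asymptotically sharp bound. This carries the extremal theorems of Onofri and of Osgood, Phillips and Sarnak for spheres and tori from zero mass to all masses. It also answers, for the minimally coupled scalar field, the question of Fischetti, Wallis and Wiseman whether the round sphere maximizes the free energy. The proofs rest on a pointwise lower bound for the regular part of the Green function by a weighted sum of Bergman kernels.
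\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $P$ be a positive elliptic operator on a compact manifold. The series $\zeta_P(s)=\Tr P^{-s}$ converges for large $\operatorname{Re}s$ and has a meromorphic continuation which is regular at the origin. Following Ray and Singer~\cite{RS}, one sets
\[
\det P=e^{-\zeta_P'(0)}.
\]
Extremal problems for this quantity have mostly been solved where a closed formula for it is available. On an interval, the Gelfand--Yaglom formula allowed Aldana, Caillau and Freitas~\cite{ACF} to find the potentials of given $L^q$ norm which maximize the determinant of a Schr\"odinger operator. On a closed surface, Polyakov's formula~\cite{Pol} describes how the determinant of the Laplacian, with its zero eigenvalue removed, varies in a conformal class. From it Onofri~\cite{On}, for the sphere, and Osgood, Phillips and Sarnak~\cite{OPS}, in general, deduced that constant curvature is optimal at fixed area.

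The problem studied here combines these two. Let $M$ be a closed connected surface, and let $\Delta_g\geq0$ be the Laplacian of a smooth metric $g$, with eigenvalues $0=\lambda_0(g)<\lambda_1(g)\leq\cdots$. For given positive numbers $\lambda$ (the square of the mass) and $A$, we ask for the solutions of
\begin{equation}\label{prob}
\det(\Delta_g+\lambda)\to\max,\qquad \operatorname{Area}(M,g)=A.
\end{equation}
If $g=(V/\lambda)g_0$, then $\Delta_g+\lambda=(\lambda/V)(\Delta_{g_0}+V)$, and the constraint fixes the $L^1$ norm of the potential $V$. Thus \eqref{prob} is a geometric counterpart, in dimension two, of the $L^1$ problem of~\cite{ACF}.

For $\lambda>0$ the dependence on the metric is nonlocal and no closed formula is known. As far as we know, earlier results are perturbative, numerical, or concern the limit $\lambda\to0$. The first correction in $\lambda$ is the regularized trace of $\Delta_g^{-1}$, see~\cite{FKZ}. Morpurgo~\cite{Mor1} showed that the round sphere minimizes this trace, by identifying it with the functional in the logarithmic Hardy--Littlewood--Sobolev inequality of~\cite{Be,CL}. He also proved local minimality of the round metric for the heat trace~\cite{Mor2}. Fischetti, Wallis and Wiseman~\cite{FWW} asked whether the round sphere globally maximizes the free energy of a quantum field on $\R\times S^2$. For a free scalar field this energy is a sum of logarithms of the determinants in~\eqref{prob}. They supported a positive answer by a second variation and by numerical computations.

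Our main result solves \eqref{prob}, for all values of the parameters, on the three closed surfaces which carry a homogeneous metric.

\begin{thmx}[Maximal determinants]\label{thmA}
Let $M$ be the sphere, the projective plane or the torus. Let $g$ be a smooth metric on $M$, and let $g_0$ be a metric of constant curvature which is conformal to $g$ and has the same area. Then, for every $\lambda>0$,
\[
\det(\Delta_g+\lambda)\leq\det(\Delta_{g_0}+\lambda),
\]
with equality if and only if $g$ has constant curvature. Up to isometry, the unique solution of \eqref{prob} is the round metric on the sphere and on the projective plane, and the equilateral flat metric on the torus.
\end{thmx}

\noindent On the sphere we prove more: the quotient of the two determinants is monotone in $\lambda$. This is the content of the next inequality.

\begin{thmx}[Minimal resolvent trace]\label{thmB}
Let $g$ be a smooth metric on the sphere and $g_0$ a round metric of the same area. Then, for every $\lambda>0$,
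\[
\sum_{j=0}^\infty\left(\frac1{\lambda_j(g)+\lambda}-\frac1{\lambda_j(g_0)+\lambda}\right)\geq0 .
\]
\end{thmx}

\noindent As $\lambda\to0$, Theorems~\ref{thmA} and~\ref{thmB} on the sphere reduce to Onofri's inequality and to the logarithmic Hardy--Littlewood--Sobolev inequality, respectively. Neither is used in the proofs. In higher genus, hyperbolic metrics are optimal up to an explicit factor.

\begin{thmx}[Higher genus]\label{thmC}
Let $M$ be orientable with Euler characteristic $\chi<0$. Let $g$ be a smooth metric of area $2\pi|\chi|$, and let $g_0$ be any hyperbolic metric on $M$, with Selberg zeta function $Z$. If $\lambda=s(s-1)$ with $s>1$, then
\[
\det(\Delta_g+\lambda)\leq\frac{\det(\Delta_{g_0}+\lambda)}{Z(s)}=e^{|\chi|C(\lambda)} .
\]
The number $C(\lambda)$ depends only on $\lambda$, and no smaller number gives a bound valid in every genus.
\end{thmx}

We give two consequences. The first answers the question of~\cite{FWW} for the minimally coupled scalar field. In it, $\zeta_g$ denotes the continuation of $\sum_{j\geq1}\lambda_j(g)^{-s}$.

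\begin{cor}\label{cor1}
Let $g$ be a metric on the sphere which is not round, and $g_0$ a round metric of the same area. Then
\[
\zeta_g(s)>\zeta_{g_0}(s)\quad(0<s<1),\qquad \zeta_g(s)<\zeta_{g_0}(s)\quad(-1<s<0).
\]
Moreover, for every mass $m\geq0$ and temperature $T\geq0$, the free energy of the minimally coupled free scalar field is strictly smaller for $g$ than for $g_0$.
\end{cor}

\noindent The second is a sharp bound for determinants of Schr\"odinger operators.

\begin{cor}\label{cor2}
Let $(M,g_0)$ be a sphere, projective plane or torus of constant curvature and area $4\pi$, and let $\langle\cdot\rangle$ denote the mean value over it. If $V>0$ is smooth and $\lambda=\langle V\rangle$, then
\[
\log\frac{\det(\Delta_{g_0}+V)}{\det(\Delta_{g_0}+\lambda)}
\leq-\Big\langle V\log\frac V\lambda\Big\rangle+\frac1{12}\big\langle|\nabla\log V|^2\big\rangle+\frac\chi6\Big\langle\log\frac V\lambda\Big\rangle,
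\]
with equality if and only if $Vg_0$ has constant curvature.
\end{cor}

All these results come from one pointwise inequality, Theorem~\ref{pointwise} below. On a sphere of area $4\pi$ it reads
\[
R(x)-R_{\rm round}\geq\sum_{n\geq0}w_n\big(B_n(x)-n-1\big).
\]
Here $R$ is the regular part of the Green function of $\Delta_g+\lambda$, the weights $w_n>0$ are explicit, and $B_n$ is the Bergman density of the line bundle of degree $n$. The right-hand side has mean zero by the Riemann--Roch theorem.

Using holomorphic data as trial functions is an idea of Hersch~\cite{He} and of Bourguignon, Li and Yau~\cite{BLY}, and holomorphic sections were brought to bear on Onofri's inequality by Berman~\cite{Ber}. Our trial function involves sections of all degrees at once and is defined as an upper envelope. Its form was suggested by the Legendre duality between Hele-Shaw flows and the complex Monge--Amp\`ere equation found by Ross and Witt Nystr\"om~\cite{RWN}.

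It is also conjectured in~\cite{FWW} that the round sphere minimizes the heat trace at each fixed time. Theorem~\ref{thmB} is the Laplace transform of this conjecture. We do not prove the fixed-time statement, nor do we treat Dirac fields or non-minimal couplings.

Section~\ref{s1} reduces the comparison of determinants to one of Green functions and introduces the weights. Section~\ref{s2} establishes the pointwise inequality. We apply it to the sphere in Section~\ref{s3} and to the other surfaces in Section~\ref{s4}.

\section{The determinant of massive Laplacians on surfaces}\label{s1}

\noindent We write $\mu=\mu_g$ for the area measure divided by $4\pi$. All integral kernels and $L^2$ norms are taken with respect to $\mu$. Let $d$ be the distance, $K$ the Gauss curvature and $p_t(x,y)$ the heat kernel. As $t\to0$, the heat trace satisfies~\cite{MS}
\begin{equation}\label{heat}
\Theta_g(t):=\int_Mp_t(x,x)\dd\mu=\frac{\mu(M)}t+\frac\chi6+\frac t{15}\int_MK^2\dd\mu+O(t^2).
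\end{equation}

The Green function of $\Delta_g+\lambda$ is $G=\int_0^\infty e^{-\lambda t}p_t\dd t$. By the usual parametrix, $p_t(x,y)-t^{-1}e^{-d(x,y)^2/4t}$ is bounded near the diagonal, uniformly in $t>0$. Also,
\[
\int_0^\infty e^{-\lambda t-v/t}\,\frac{\mathrm dt}t=-\log v+C_0(\lambda)+o(1)\qquad(v\to0)
\]
for some constant $C_0(\lambda)$. Dominated convergence shows that $G+\log(d^2/4)$ extends continuously to the diagonal. Its value there is the \emph{Robin constant}
\begin{equation}\label{robin}
R(x)=R_g(x)=C_0(\lambda)+\int_0^\infty e^{-\lambda t}\Big(p_t(x,x)-\frac1t\Big)\dd t .
\end{equation}
The same formula holds on the hyperbolic plane. The following relation with spectral quantities is standard; see~\cite{Mor1,Ok} for the massless case.

\begin{prop}\label{deficits}
Let $g$ and $g_0$ be metrics of the same area on $M$, where $g_0$ has constant curvature $K_0$. Set
\[
\RR(\lambda)=\int_0^\infty e^{-\lambda t}(\Theta_g-\Theta_{g_0})\dd t,\qquad
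\DD(\lambda)=\log\frac{\det(\Delta_{g_0}+\lambda)}{\det(\Delta_g+\lambda)} .
\]
Then
\begin{gather}
\RR(\lambda)=\int_MR_g\dd\mu_g-\int_MR_{g_0}\dd\mu_{g_0}
=\sum_{j\geq0}\Big(\frac1{\lambda_j(g)+\lambda}-\frac1{\lambda_j(g_0)+\lambda}\Big),\label{Rformula}\\
\DD(\lambda)=\int_0^\infty e^{-\lambda t}(\Theta_g-\Theta_{g_0})\frac{\mathrm dt}t=\int_\lambda^\infty\RR(\lambda')\dd\lambda',\label{Dformula}\\
\lim_{\lambda\to\infty}\lambda^2\RR(\lambda)=\frac1{15}\int_M(K-K_0)^2\dd\mu_g .\label{large}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{heat} and the Gauss--Bonnet theorem,
\[
\Theta_g(t)-\Theta_{g_0}(t)=\frac t{15}\int_M(K-K_0)^2\dd\mu_g+O(t^2).
\]
This difference decays exponentially as $t\to\infty$, and \eqref{large} follows.

The first equality in \eqref{Rformula} comes from \eqref{robin}. For the second we integrate term by term. This is allowed because Weyl's law $\lambda_j=j/\mu(M)+O(\sqrt j)$, see~\cite{Ho}, makes the series absolutely convergent.

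Finally, for $\operatorname{Re}s>-1$,
\[
\zeta_{\Delta_g+\lambda}(s)-\zeta_{\Delta_{g_0}+\lambda}(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}(\Theta_g-\Theta_{g_0})\dd t .
\]
Differentiation at $s=0$ and Fubini's theorem give \eqref{Dformula}.
\end{proof}

\noindent In particular, multiplying both metrics by a constant only rescales $\lambda$ in $\DD$. We may therefore normalize the area as we please.

We next describe the Green function of the simply connected surface of curvature $\kappa=\pm1$. The case $\kappa=-1$ is needed only for Theorem~\ref{thmC}. As radial coordinate we take
\[
\tau=-2\log\cos\frac d2\quad(\kappa=1),\qquad \tau=2\log\cosh\frac d2\quad(\kappa=-1).
\]
Thus $\tau\sim d^2/4$ near the pole. The corresponding ball has $\mu$-measure
\[
a(\tau)=\kappa(1-e^{-\kappa\tau}),\qquad\text{so that}\quad a'=1-\kappa a .
\]
One has $|\nabla\tau|^2=a/a'$ and $\Delta\tau=-1$. For a radial function, $(\Delta+\lambda)F=0$ therefore reads
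\begin{equation}\label{ode}
(aF')'=\lambda a'F .
\end{equation}

Put $j_0=0$ if $\kappa=1$, and $j_0=(1+\sqrt{1+4\lambda})/2$ if $\kappa=-1$. Write $\N=\{0,1,2,\dots\}$. For positive $j\in j_0+\N$ define
\[
q_j=\prod_{i\in j+\N}\Big(1+\frac{\kappa\lambda}{i(i+1)}\Big)^{-\kappa},\qquad f_j=\frac{q_j}j,
\]
and let $f_0=q_1/\lambda$ when $\kappa=1$. Then $0<q_j<1$ and $q_j=1+O(1/j)$. Comparison of coefficients shows that
\[
F(\tau)=\sum_{j\in j_0+\N}f_je^{-j\tau}
\]
solves \eqref{ode}. It is positive and strictly decreasing, and for some constant $R_\kappa$,
\begin{equation}\label{Fzero}
F(\tau)=-\log\tau+R_\kappa+o(1),\qquad \tau F'(\tau)\to-1\qquad(\tau\to0).
\end{equation}
If $\kappa=1$, then $F$ is a power series in $\cos^2(d/2)$, hence smooth at the antipode. If $\kappa=-1$, it tends to zero at infinity. So $F$ is the Green function of the model surface, and $R_\kappa$ is its Robin constant.

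From now on the index $n$ runs through $n_0+\N$, where $n_0=2j_0$. We define the weights $w_n=w_n(\lambda)$ by
\begin{equation}\label{weights}
S(\tau):=\lambda F(\tau)^2+\int_\tau^\infty F'^2=\sum_nw_n(n+\kappa)^2e^{-n\tau}.
\end{equation}
Explicitly, reading $ij/n$ as zero when $n=0$,
\begin{equation}\label{wexplicit}
w_n=\frac1{(n+\kappa)^2}\sum_{i+j=n}f_if_j\Big(\lambda+\frac{ij}n\Big).
\end{equation}
Hence $w_n>0$ and $w_n=O(n^{-2})$. We also set
\[
W=a(\lambda F-F'),\qquad c_n(\tau)=\frac{w_n\big(1+na(\tau)\big)e^{-n\tau/2}}{W(\tau)} .
\]

\begin{prop}\label{model}
The following statements hold.
\begin{enumerate}
\item[(i)] $W$ is positive and $C^1$ on $[0,\infty)$, with $W'=\lambda aF'<0$, $W(0)=1$ and $W'(0)=-\lambda$.
\item[(ii)] $\sum_nc_n(\tau)(n+\kappa)e^{-n\tau/2}=F(\tau)$ for all $\tau>0$.
\item[(iii)] $\sum_nw_n(n+\kappa)e^{-n\tau}=F(\tau)-1+o(1)$ as $\tau\to0$.
\item[(iv)] Each $c_n$ extends continuously to $[0,\infty]$, with $c_{n_0}(\infty)=f_{j_0}/(n_0+\kappa)$ and $c_n(\infty)=0$ for $n>n_0$.
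\item[(v)] If $\kappa=1$, then $\sum_{n\geq1}w_n(\lambda)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) follows from \eqref{ode} and \eqref{Fzero}. Statement (ii) is the identity
\begin{equation}\label{identity}
\sum_nw_n(n+\kappa)(1+na)e^{-n\tau}=FW .
\end{equation}
Since $\big((1+na)e^{-n\tau}\big)'=-n(n+\kappa)ae^{-n\tau}$, the left-hand side has derivative $aS'$. By (i), the right-hand side has derivative $a(2\lambda FF'-F'^2)$, which is also $aS'$. As $\tau\to\infty$, both sides tend to $\lambda f_0^2$ if $\kappa=1$. If $\kappa=-1$, both are $O(e^{(1-n_0)\tau})$ and tend to zero. This proves \eqref{identity}.

Because $1+na=a'+(n+\kappa)a$, the sum in (iii) equals $(FW-aS)/a'$. As $\tau\to0$, both $W$ and $a'$ are $1+O(\tau)$, and $aS\to1$ by \eqref{Fzero}. This gives (iii).

As $\tau\to\infty$ we have $W\sim(\lambda+j_0)f_{j_0}ae^{-j_0\tau}$, and $1/a$ has a finite limit. So each $c_n$ has a limit, and $c_n(\tau)\leq C(1+n)w_ne^{-(n-n_0)\tau/2}$ for $\tau\geq1$. Multiplying (ii) by $e^{j_0\tau}$ and letting $\tau\to\infty$ gives the value of $c_{n_0}(\infty)$, and (iv) follows.

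For (v), note that $\lambda f_j/(j+1)=q_{j+1}-q_j$, with $q_0:=0$. Hence $\sum_jf_j/(j+1)=1/\lambda$. Using $(i+j+1)^2\geq(i+1)(j+1)$ in \eqref{wexplicit}, we get
\[
\sum_{n\geq1}w_n\leq\frac1\lambda+\sum_{n\geq2}\frac1{n(n+1)^2}\sum_{j=1}^{n-1}q_jq_{n-j}.
\]
Each $q_j$ is less than one and tends to zero as $\lambda\to\infty$, so dominated convergence applies.
\end{proof}

\section{A lower bound for the Robin constant}\label{s2}

\noindent In this section $(M,g)$ is any closed oriented surface, viewed as a Riemann surface. The choice of $\kappa=\pm1$ is independent of its topology and area.

Fix a holomorphic line bundle $L$ of degree one, with a Hermitian metric whose curvature is a constant multiple of the area form. For $n\in n_0+\N$, let $H_n$ be the space of holomorphic sections of $L^k$, where $k=\lfloor n\mu(M)\rfloor$. Away from its zeros, a section $\sigma\in H_n$ satisfies
\begin{equation}\label{PL}
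\Delta_g\log|\sigma|^2=\frac k{\mu(M)}\in[0,n].
\end{equation}
The \emph{Bergman density} is $B_n=\sum_i|e_i|^2$, where $(e_i)$ is an orthonormal basis of $H_n$. We need two facts about it. By the Riemann--Roch theorem,
\begin{equation}\label{RiemannRoch}
\int_MB_n\dd\mu=\dim H_n\geq\lfloor n\mu(M)\rfloor+\frac\chi2 .
\end{equation}
By the asymptotic expansion of the Bergman kernel~\cite{Ze}, $B_n=k/\mu(M)+O(1)$ uniformly on $M$, so that
\begin{equation}\label{TYZ}
\sup_n\,\sup_M|B_n-n|<\infty .
\end{equation}

\begin{theorem}\label{pointwise}
For every $\lambda>0$ and every $x\in M$,
\[
R(x)-R_\kappa\geq\sum_nw_n\big(B_n(x)-n-\kappa\big).
\]
\end{theorem}

The proof inserts into Dirichlet's principle a regularized version of the function
\[
\max_{0\leq\tau\leq\infty}\sum_nc_n(\tau)|\sigma_n|,
\]
where $\sigma_n$ is the reproducing section of $H_n$ at $x$. Two lemmas control its energy. The first replaces derivatives along $M$ by a derivative in an auxiliary variable $r$. Behind it is the subgeodesic inequality of Semmes and Donaldson for K\"ahler potentials~\cite{Do,Se}, but the argument is elementary.

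\begin{lemma}\label{energy}
Let $(\ell_n)$ be finitely many smooth functions on $M$, indexed by numbers $n\geq0$, with $\Delta_g\ell_n\leq n$. Let $\Phi\geq0$ be a convex function of the same number of real variables, nondecreasing in each of them. Set $u(y,r)=\Phi\big((\ell_n(y)+nr)_n\big)$. Then
\[
\int_M|\nabla u(\cdot,0)|^2\dd\mu\leq\int_M\int_{-\infty}^0u_r^2\dd r\dd\mu .
\]
\end{lemma}

\begin{proof}
The function $u$ is nonnegative, and convex and nondecreasing in $r$. Hence
\begin{equation}\label{decay}
0\leq u_r(y,r)\leq\frac{u(y,1)}{1-r}\qquad(r\leq0).
\end{equation}

Suppose first that $\Phi$ is smooth. Denote its partial derivatives by subscripts, and put
\[
I(r)=\int_M|\nabla u|^2\dd\mu,\qquad J(r)=\int_Mu_r^2\dd\mu,\qquad
Q=\sum_{n,n'}\Phi_{nn'}\,\nabla\ell_n\cdot\nabla\ell_{n'} .
\]
Since $\Phi_n\geq0$ and $u_r=\sum n\Phi_n$, we have $\Delta_gu\leq u_r-Q$. The Cauchy--Schwarz inequality for the Hessian of $\Phi$ gives $|\nabla u_r|^2\leq u_{rr}Q$. As $u_{rr}\geq0$, it follows that
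\[
I''=2\int_M\big(|\nabla u_r|^2+u_{rr}\Delta_gu\big)\dd\mu\leq2\int_Mu_{rr}u_r\dd\mu=J' .
\]
Thus $I'-J$ is nonincreasing. If it were positive at some $r_0$, then $I'$ would be bounded below by a positive constant on $(-\infty,r_0]$, contradicting $I\geq0$. Therefore $I'\leq J$.

If the index $0$ occurs, then $\ell_0$ is constant because $M$ is closed. So $|\nabla u|\leq Cu_r$, and \eqref{decay} shows that $I(r)\to0$ as $r\to-\infty$. Integrating $I'\leq J$ proves the claim.

In general we mollify $\Phi$, which preserves the hypotheses. The resulting functions converge to $u$ locally uniformly. By convexity their $r$-derivatives converge almost everywhere, and by \eqref{decay} they are dominated by $C/(1-r)$. The right-hand side therefore converges, while the left-hand side is lower semicontinuous.
\end{proof}

The second lemma is the reason for our choice of $w_n$ and $c_n$.

\begin{lemma}\label{envelope}
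Let $(b_n)$ be a finitely supported sequence of nonnegative numbers, and let
\[
U(r)=\max_{0\leq\tau\leq\infty}\sum_nc_n(\tau)b_ne^{nr/2}.
\]
Then
\[
\lambda U(0)^2+\int_{-\infty}^0U'(r)^2\dd r\leq\sum_nw_nb_n^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $b\neq0$. The function $U$ is convex. We claim that, wherever it is differentiable,
\begin{equation}\label{claim}
U'^2+2\lambda UU'\leq\sum_nnw_nb_n^2e^{nr}.
\end{equation}
Fix such a point $r$ and a maximizing $\tau$. The sum with this $\tau$ frozen touches $U$ from below at $r$, so its $r$-derivative there is $U'(r)$. By Proposition~\ref{model}(i) we have $c_n'(0)=w_n(n/2+\lambda)>0$, so $\tau\neq0$.

Suppose that $0<\tau<\infty$, and consider
\[
N(\tau,r)=W(\tau)\sum_nc_n(\tau)b_ne^{nr/2}=\sum_nw_nb_n(1+na)e^{n(r-\tau)/2}.
\]
At our point $N_r=WU'$. Since $\tau$ is a critical point, also $N_\tau=W'U=\lambda aF'U$. On the other hand, direct differentiation gives
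\[
N_r-N_\tau=a\sum_nn(n+\kappa)w_nb_ne^{n(r-\tau)/2}.
\]
Dividing by $a$, we obtain
\[
E:=(\lambda F-F')U'-\lambda F'U=\sum_nnw_n\cdot b_ne^{nr/2}\cdot(n+\kappa)e^{-n\tau/2}.
\]
The derivative of \eqref{weights} reads
\begin{equation}\label{Sprime}
\sum_nnw_n(n+\kappa)^2e^{-n\tau}=F'^2-2\lambda FF'>0 .
\end{equation}
By the Cauchy--Schwarz inequality, then,
\[
E^2\leq(F'^2-2\lambda FF')\sum_nnw_nb_n^2e^{nr}.
\]
Now \eqref{claim} follows from the algebraic identity
\[
E^2=(F'^2-2\lambda FF')(U'^2+2\lambda UU')+\lambda^2(F'U+FU')^2 .
\]

Suppose next that $\tau=\infty$. By Proposition~\ref{model}(iv), at the point $r$ we have
\[
U=\frac{f_{j_0}b_{n_0}e^{j_0r}}{n_0+\kappa},\qquad U'=j_0U .
\]
The leading coefficients in \eqref{Sprime} give $n_0w_{n_0}(n_0+\kappa)^2=(j_0^2+2\lambda j_0)f_{j_0}^2$. So the left-hand side of \eqref{claim} equals the term $n=n_0$ on the right. This completes the proof of \eqref{claim}.

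Integration over $(-\infty,0)$ yields
\[
\lambda U(0)^2+\int_{-\infty}^0U'^2\dd r\leq\lambda U(-\infty)^2+\sum_{n>0}w_nb_n^2 .
\]
If $\kappa=-1$, all indices are positive and $U(-\infty)=0$. If $\kappa=1$, then $c_0=w_0/W$ increases to $f_0$, so that $\lambda U(-\infty)^2=\lambda f_0^2b_0^2=w_0b_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
We construct a trial function, pair it with a source concentrated near $x$, and pass to the limit.

\medskip
\noindent (i) Let $\sigma_n\in H_n$ be a reproducing section at $x$, so that
\[
|\sigma_n(x)|=\|\sigma_n\|^2=B_n(x).
\]
Fix $\varepsilon,\eta>0$ and an index $n_1$. For $n\leq n_1$ put
\[
b_n=e^{-n\varepsilon/2}\big(|\sigma_n|^2+\eta\big)^{1/2},\qquad \ell_n=\log b_n^2 .
\]
The function $\ell\mapsto\log(e^\ell+\eta)$ is convex, with slope between $0$ and $1$. By \eqref{PL} and continuity, the smooth functions $\ell_n$ therefore satisfy $\Delta_g\ell_n\leq n$ on $M$. Define the Lipschitz function
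\[
u=\max_{0\leq\tau\leq\infty}\sum_{n\leq n_1}c_n(\tau)b_n .
\]
We apply Lemma~\ref{energy} with $\Phi(\ell)=\max_\tau\sum_{n\leq n_1}c_n(\tau)e^{\ell_n/2}$, and then Lemma~\ref{envelope} at each point of $M$. This gives
\begin{equation}\label{energybound}
\int_M\big(|\nabla u|^2+\lambda u^2\big)\dd\mu\leq\sum_{n\leq n_1}w_ne^{-n\varepsilon}\big(B_n(x)+\eta\mu(M)\big).
\end{equation}

\medskip
\noindent (ii) Fix $\theta\in(0,1)$. Choose a holomorphic coordinate $z$ centred at $x$ in which $g=4\rho(z)|\mathrm dz|^2$ with $\rho(0)=\theta$. We work in a disc where $\rho\leq1$. There $\Delta_g=-\rho^{-1}\partial_z\partial_{\bar z}$, so \eqref{PL} shows that $\log|\sigma_n|^2+n|z|^2$ is subharmonic, unless $\sigma_n=0$. Let $\nu_v$ be the uniform probability measure on the circle $|z|^2=v$. The sub-mean value property and Jensen's inequality give, for all $n$,
\begin{equation}\label{submean}
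\int|\sigma_n|\dd\nu_v\geq B_n(x)e^{-nv/2}.
\end{equation}

Fix $v_1>0$, and let $\pi_1$ be the probability measure on $[0,v_1]$ proportional to $(1+v)^{-2}\dd v$. For small $\varepsilon$, the measure $\nu=\int\nu_{\varepsilon v}\dd\pi_1(v)$ is supported in our disc and has a bounded density. Dirichlet's principle states that
\begin{equation}\label{dirichlet}
\iint G\dd\nu\dd\nu\geq2\int u\dd\nu-\int_M\big(|\nabla u|^2+\lambda u^2\big)\dd\mu .
\end{equation}
On the circle $|z|^2=\varepsilon v$, we bound the maximum defining $u$ from below by its value at $\tau_v=\varepsilon(1+v)$. We insert \eqref{energybound} and \eqref{submean} into \eqref{dirichlet}, let $\eta\to0$, and then let $n_1\to\infty$. The result is
\begin{equation}\label{prelimit}
\iint G\dd\nu\dd\nu\geq2\int\sum_nc_n(\tau_v)e^{-n\tau_v/2}B_n(x)\dd\pi_1(v)-\sum_nw_ne^{-n\varepsilon}B_n(x).
\end{equation}

\medskip
\noindent (iii) Write $B_n(x)=n+\kappa+\beta_n$. By \eqref{TYZ} the sequence $(\beta_n)$ is bounded, so $\Sigma=\sum w_n\beta_n$ converges absolutely. For $\tau\leq1$ we have
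\[
c_n(\tau)e^{-n\tau/2}=\frac{w_n(1+na)e^{-n\tau}}{W}\leq Cw_n,
\]
and this quantity tends to $w_n$ as $\tau\to0$. By Proposition~\ref{model}(ii) and (iii), the two series in \eqref{prelimit} are therefore
\[
F(\tau_v)+\Sigma+o(1)\qquad\text{and}\qquad F(\varepsilon)-1+\Sigma+o(1)
\]
as $\varepsilon\to0$, uniformly for $v\leq v_1$. By \eqref{Fzero}, the right-hand side of \eqref{prelimit} equals
\[
R_\kappa+\Sigma-\log\varepsilon+1-2\int\log(1+v)\dd\pi_1(v)+o(1).
\]

For the left-hand side, note that $G(z,z')+\log|z-z'|^2$ is continuous and takes the value $R(x)-\log\theta$ at the origin. Moreover,
\[
\iint\log|z-z'|^2\dd\nu_v(z)\dd\nu_{v'}(z')=\log\max(v,v').
\]
Hence the left-hand side equals
\[
R(x)-\log\theta-\log\varepsilon-\iint\log\max(v,v')\dd\pi_1(v)\dd\pi_1(v')+o(1).
\]
The terms $\log\varepsilon$ cancel. We let $\varepsilon\to0$, then $\theta\to1$ and $v_1\to\infty$. The two integrals against $\pi_1$ tend to
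\[
\int_0^\infty\frac{\log(1+v)}{(1+v)^2}\dd v=1\qquad\text{and}\qquad\int_0^\infty\frac{2v\log v}{(1+v)^3}\dd v=1 .
\]
We are left with $R(x)-1\geq R_\kappa+\Sigma-1$, which is the assertion.
\end{proof}

\section{Maximization of the determinant on the sphere}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Normalize the area to $4\pi$, so that $\mu(M)=1$, and take $\kappa=1$. By \eqref{RiemannRoch}, $\int B_n\dd\mu\geq n+1$ for all $n\in\N$. The series in Theorem~\ref{pointwise} converges uniformly, and integrating it gives $\int R\dd\mu\geq R_1$. The unit sphere has Robin constant $R_1$ at every point. By \eqref{Rformula}, this is the required inequality $\RR(\lambda)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} for the sphere]
By \eqref{Dformula} and Theorem~\ref{thmB}, $\DD(\lambda)\geq0$. If $K$ is not constant, then \eqref{large} shows that $\RR$ is positive near infinity, so $\DD(\lambda)>0$ for every $\lambda$. If $K$ is constant, then $g$ is isometric to $g_0$.
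\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $s>-1$ we have the absolutely convergent representation
\[
\zeta_g(s)-\zeta_{g_0}(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(\Theta_g-\Theta_{g_0})\dd t .
\]
For $s<1$ we substitute $\Gamma(1-s)t^{s-1}=\int_0^\infty\lambda^{-s}e^{-\lambda t}\dd\lambda$ and obtain
\[
\zeta_g(s)-\zeta_{g_0}(s)=\frac{\sin\pi s}\pi\int_0^\infty\lambda^{-s}\RR(\lambda)\dd\lambda .
\]
The last integral is positive by Theorem~\ref{thmB} and \eqref{large}.

The difference between the free energies of $g$ and $g_0$ is given by~\cite[(2.12)]{FWW}. In our notation it is
\[
-\frac T2\sum_{k\in\Z}\DD(m^2+4\pi^2k^2T^2)
\]
for $T>0$, with limit $-\frac1{4\pi}\int_\R\DD(m^2+\omega^2)\dd\omega$ at $T=0$. Here $\DD(0)$ is defined by continuity. Both expressions converge because $\DD(\lambda)=O(1/\lambda)$, and both are negative because $\DD>0$ on $(0,\infty)$.
\end{proof}

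\section{Maximization of the determinant on other surfaces}\label{s4}

\noindent Let $M=\Gamma\backslash X$ be the projective plane or a torus, where $X$ is $S^2$ or $\R^2$ and $\Gamma$ is the deck group. Write $g=\rho g_0$, so that $\rho$ has mean one with respect to $g_0$. Let $\tilde p_t$ be the heat kernel of the lift of $g$ to $X$. Since $\Gamma$ is abelian, the quantities
\[
\Theta_g^\gamma(t)=\int_M\tilde p_t(x,\gamma x)\dd\mu_g(x),\qquad\gamma\in\Gamma,
\]
are well defined, and their sum is $\Theta_g(t)$. This is the familiar decomposition of Brownian loops into homotopy classes; see~\cite{APPS,LW} for its relation to determinants. Theorem~\ref{pointwise} will handle the trivial class, and Jensen's inequality the others.

\begin{lemma}\label{trivial}
For every $\lambda>0$,
\[
\RR^1(\lambda):=\int_0^\infty e^{-\lambda t}(\Theta_g^1-\Theta_{g_0}^1)\dd t\geq0 .
\]
\end{lemma}

\begin{proof}
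On the projective plane, $2\Theta_g^1$ is the heat trace of the lifted metric, and Theorem~\ref{thmB} applies.

Let $M$ be a torus, normalized to have area $4\pi$. Then $\Theta^1_{g_0}(t)=1/t$. Let $M_k=\R^2/k\Gamma$, and let $\Theta_k$ be the heat trace of $(M_k,g)$. The surface $(M_k,k^{-2}g)$ has area $4\pi$ and heat trace $\Theta_k(k^2t)$. We apply Theorem~\ref{pointwise} to it, with $\kappa=1$ and with $k^2\lambda$ in place of $\lambda$. Here $\dim H_0=1$, and $\dim H_n\geq n$ for $n\geq1$. Integrating over $M_k$ and using \eqref{robin}, we find
\[
\int_0^\infty e^{-\lambda t}\Big(\frac{\Theta_k(t)}{k^2}-\frac1t\Big)\dd t
\geq\int_0^\infty e^{-k^2\lambda t}\Big(\Theta_{S^2}(t)-\frac1t\Big)\dd t-\sum_{n\geq1}w_n(k^2\lambda),
\]
where $\Theta_{S^2}$ is the heat trace of the unit sphere.

Let $k\to\infty$ through powers of two. The right-hand side tends to zero, by Proposition~\ref{model}(v) and because $\Theta_{S^2}(t)-1/t$ is bounded. On the left, $k^{-2}\Theta_k=\sum_{\gamma\in k\Gamma}\Theta_g^\gamma$ decreases to $\Theta_g^1$. Monotone convergence finishes the proof.
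\end{proof}

\begin{lemma}\label{nontrivial}
For every $\gamma\neq1$ and every $\lambda>0$,
\[
\int_0^\infty e^{-\lambda t}\,\Theta_g^\gamma(t)\frac{\mathrm dt}t\geq\int_0^\infty e^{-\lambda t}\,\Theta_{g_0}^\gamma(t)\frac{\mathrm dt}t .
\]
\end{lemma}

\begin{proof}
Let $k_t^\lambda$ be the heat kernel of the Schr\"odinger operator $\Delta_{g_0}+\lambda\rho$ on $X$, with respect to $\mu_{g_0}$. By conformal invariance of the Dirichlet integral, this operator has the same Green function as $\Delta_g+\lambda$. That is,
\begin{equation}\label{samegreen}
\int_0^\infty k_t^\lambda(x,y)\dd t=\int_0^\infty e^{-\lambda t}\tilde p_t(x,y)\dd t .
\end{equation}
Set $h(t,\lambda)=\int_Mk_t^\lambda(x,\gamma x)\dd\mu_{g_0}(x)$. Duhamel's formula gives
\[
\partial_\lambda h=-\int_0^t\int_M\int_Xk^\lambda_{t'}(x,y)\rho(y)k^\lambda_{t-t'}(y,\gamma x)\dd\mu_{g_0}(y)\dd\mu_{g_0}(x)\dd t' .
\]
The integrand is invariant under the diagonal action of $\Gamma$, so we may let $x$ range over $X$ and $y$ over $M$ instead. The semigroup property then yields
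\[
\partial_\lambda h=-t\int_Mk_t^\lambda(y,\gamma y)\dd\mu_g(y).
\]
With \eqref{samegreen} this becomes $-\int_0^\infty\partial_\lambda h\dd t/t=\int_0^\infty e^{-\lambda t}\Theta_g^\gamma\dd t$. Since $h\to0$ as $\lambda\to\infty$, integration in $\lambda$ gives
\[
\int_0^\infty e^{-\lambda t}\,\Theta_g^\gamma(t)\frac{\mathrm dt}t=\int_0^\infty h(t,\lambda)\frac{\mathrm dt}t .
\]

The isometries of $(X,g_0)$ which commute with $\Gamma$ act transitively, so $k_t^0(x,\gamma x)$ does not depend on $x$. By the Feynman--Kac formula,
\[
h(t,\lambda)=\Theta_{g_0}^\gamma(t)\;\mathbb E\exp\Big(-\lambda\int_0^t\rho(\omega_{t'})\dd t'\Big).
\]
Here $\omega$ is the projection to $M$ of the $g_0$-Brownian bridge from $x$ to $\gamma x$, with $x$ uniformly distributed. By the same transitivity, each $\omega_{t'}$ is uniformly distributed on $(M,g_0)$. The exponent thus has expectation $-\lambda t$, and Jensen's inequality gives $h(t,\lambda)\geq e^{-\lambda t}\Theta_{g_0}^\gamma(t)$.
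\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
By \eqref{Dformula} and the two lemmas,
\[
\DD(\lambda)\geq\int_0^\infty e^{-\lambda t}(\Theta_g^1-\Theta_{g_0}^1)\frac{\mathrm dt}t=\int_\lambda^\infty\RR^1(\lambda')\dd\lambda'\geq0 .
\]
The coefficients in \eqref{heat} are local, so $\Theta_g^1$ has the same expansion as $\Theta_g$. Hence \eqref{large} holds for $\RR^1$, and $\DD(\lambda)>0$ unless $K$ is constant. In that case $g$ is isometric to $g_0$.

It remains to compare flat tori of equal area. Montgomery~\cite{Mon} proved that, for each $t>0$, the sum $\sum_{\xi\in\Lambda}e^{-t|\xi|^2}$ is minimized among planar lattices $\Lambda$ of given covolume precisely by the equilateral ones. We apply this to the dual lattices. By \eqref{Dformula}, the equilateral torus has a strictly larger determinant than any other flat torus.
\end{proof}

\begin{remark}
Theorem~\ref{thmB} does not extend to every conformal class of tori. Okikiolu~\cite{Ok} showed that long flat tori do not minimize the regularized trace of $\Delta^{-1}$ in their conformal class. So $\RR(\lambda)$ can be negative for small $\lambda$, although its integral $\DD(\lambda)$ cannot.
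\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor2}]
We repeat the usual derivation of Polyakov's formula with a potential. Put $\varphi=\log(V/\lambda)$ and, for $0\leq\alpha\leq1$,
\[
g_\alpha=e^{\alpha\varphi}g_0,\qquad P_\alpha=e^{-\alpha\varphi}(\Delta_{g_0}+V)=\Delta_{g_\alpha}+e^{-\alpha\varphi}V .
\]
Then $\partial_\alpha\zeta_{P_\alpha}(s)=s\Tr(\varphi P_\alpha^{-s})$. So $-\partial_\alpha\log\det P_\alpha$ is the constant term in the small-time expansion of $\Tr(\varphi e^{-tP_\alpha})$, namely
\[
\int_M\varphi\Big(\frac{K_{g_\alpha}}3-e^{-\alpha\varphi}V\Big)\dd\mu_{g_\alpha}
=\Big\langle\varphi\Big(\frac\chi6+\frac\alpha6\Delta_{g_0}\varphi-V\Big)\Big\rangle .
\]
Integration in $\alpha$ gives
\[
\log\det(\Delta_{g_1}+\lambda)=\log\det(\Delta_{g_0}+V)+\langle V\varphi\rangle-\frac1{12}\langle|\nabla\varphi|^2\rangle-\frac\chi6\langle\varphi\rangle .
\]
Since $g_1$ has area $4\pi$, the corollary follows from Theorem~\ref{thmA}.
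\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $M'$ be a connected finite cover of $M$, with the lifted metric and Robin constant $R'$. The heat kernel of $M$ is the sum of that of $M'$ over a fibre. By \eqref{robin}, $R(x)\geq R'(x')$ whenever $x'$ lies over $x$.

Our normalization gives $\chi(M')/2=-\mu(M')$, so \eqref{RiemannRoch} implies $\dim H_n\geq(n-1)\mu(M')-1$ on $M'$. Theorem~\ref{pointwise} with $\kappa=-1$ now yields
\[
\frac1{\mu(M)}\int_MR\dd\mu\geq\frac1{\mu(M')}\int_{M'}R'\dd\mu\geq R_{-1}-\frac1{\mu(M')}\sum_nw_n .
\]
There are covers of arbitrarily large degree, so $\int_MR\dd\mu\geq\mu(M)R_{-1}$.

Let $\Theta_{\mathbb H}(t)$ be $\mu(M)$ times the diagonal value of the heat kernel of the hyperbolic plane. We have shown that $\int_0^\infty e^{-\lambda t}(\Theta_g-\Theta_{\mathbb H})\dd t\geq0$ for all $\lambda>0$. As $\Theta_g-\Theta_{\mathbb H}=O(t)$, we may integrate in $\lambda$. With \eqref{Dformula} this gives
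\begin{equation}\label{selberg}
\DD(\lambda)\geq-\int_0^\infty e^{-\lambda t}(\Theta_{g_0}-\Theta_{\mathbb H})\frac{\mathrm dt}t=\log Z(s).
\end{equation}
The last equality is a standard consequence of Selberg's trace formula, see~\cite{Sa}. In it,
\[
Z(s)=\prod_{\ell}\prod_{j\geq0}\big(1-e^{-(s+j)\ell}\big),
\]
where $\ell$ runs over the lengths of the oriented primitive closed geodesics of $g_0$. This proves the stated inequality.

The equality in \eqref{selberg} also shows that
\[
\log\frac{\det(\Delta_{g_0}+\lambda)}{Z(s)}=-\frac{\mathrm d}{\mathrm dz}\bigg|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-\lambda t}\Theta_{\mathbb H}(t)\dd t,
\]
in the sense of analytic continuation. The right-hand side has the form $|\chi|C(\lambda)$.

Finally, surface groups are residually finite, so $(M,g_0)$ has a tower of finite normal covers whose fundamental groups intersect trivially. Along it, $(\Theta_{g_0}-\Theta_{\mathbb H})/|\chi|$ decreases to zero. By \eqref{selberg}, $|\chi|^{-1}\log Z(s)\to0$. Hence $|\chi|^{-1}\log\det(\Delta_{g_0}+\lambda)\to C(\lambda)$, and the constant cannot be lowered.
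\end{proof}

\end{document}
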